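\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title{On pro-$p$ analogues of limit groups\\ without pro-$p$ trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kochloukova and Zalesskii on
the class $\mathcal{L}$ of finitely generated subgroups of iterated
pro-$p$ extensions of centralizers. An extension of a centralizer is
treated as a semidirect product, and the Magnus embedding is used to
show that the non-abelian groups in $\mathcal{L}$ have negative Euler
characteristic. The statements on normal and $2$-generated subgroups
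follow by counting generators. As a supplement we prove that the
groups in $\mathcal{L}$ are residually torsion-free nilpotent.
\end{abstract}
\maketitle

\section{Introduction}

Limit groups, that is, finitely generated fully residually free
groups, are central to the work of Kharlampovich, Myasnikov and Sela
on Tarski's problems. They can be characterized as the finitely
generated subgroups of iterated extensions of centralizers of free
groups. Kochloukova and Zalesskii \cite{KZ} carried this description
over to pro-$p$ groups. They obtained a class $\mathcal{L}$, whose
definition is recalled in Section \ref{defin}, and proved the
following.

\medskip
{\bf Theorem.} {\it Every non-trivial pro-$p$ group $G\in\mathcal{L}$
has these properties:
\begin{enumerate}
\item $G$ has a free pro-$p$ normal subgroup with torsion-free
poly-procyclic quotient;
\item $\cd G<\infty$;
\item $G$ has type $FP_\infty$, and $\chi(G)\leq 0$;
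\item unless $G$ is abelian, all its non-trivial finitely generated
normal subgroups are open;
\item if two elements generate $G$, then $G$ is a free pro-$p$ group
or a free abelian pro-$p$ group.
\end{enumerate}}

\medskip
The trivial group is excluded only because $\chi(1)=1$.

The proof in \cite{KZ} rests on the theory of pro-$p$ trees. Its
longest part is (4), which in turn is used for (5). Later work
strengthened the theorem within the same theory. Herfort, Zalesskii
and Zapata \cite{HZZ} studied $2$-generated subgroups of more general
amalgams. Snopce and Zalesskii \cite{SZ} decomposed the groups in
$\mathcal{L}$ as finite graphs of groups, and deduced that $\chi(G)<0$
when $G$ is non-abelian. This decomposition was used in \cite{KZ2} to
compute rank gradients and to generalize (4).

Our purpose is to prove the Theorem without trees, graphs of groups or
any version of the Kurosh subgroup theorem. We write an extension of a
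centralizer as $F(P/A)\rtimes P$, where $F(P/A)$ is free on the coset
space. We then prove the inequality of Snopce and Zalesskii directly,
\emph{before} (4) and (5). Euler characteristic cannot decrease under
the projection to $P$, so by induction only subgroups with abelian
projection need attention. These are handled by taking lowest terms in
the Magnus embedding. Once $\chi(G)<0$ is known, (4) and (5) take a
few lines each, and they supply the one fact about centralizers that
the next step of the induction needs. Apart from textbook material, we
use only that the mod $p$ Iwasawa algebra of a torsion-free $p$-adic
analytic pro-$p$ group is a Noetherian domain.

Several ingredients come from earlier work. The plan of the proof of
(1) is that of \cite[Section 4]{KZ}. Computing $\chi$ as a rank over an
Iwasawa algebra comes from \cite[Theorem 8.1]{KZ}, whose abstract
precursor is in \cite{K}, and our $FP_\infty$ argument reproves a case
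of King's criterion \cite{King}. The count that gives (4) is the usual
one for rank gradient; see Ab\'ert and Nikolov \cite{AN}. Souza and
Zalesskii \cite{SoZ} also derive malnormality from (5).

Part (1) is proved in Section \ref{freeby}, and the finiteness
properties in Section \ref{euler}. Section \ref{normal} draws the
consequences of $\chi<0$, and Section \ref{negative} proves this
inequality and completes the proof. Section \ref{nilpotent} is not
needed for the Theorem. It shows that the quotient in (1) can be taken
nilpotent, and answers Question 6 of \cite[Section 9]{KZ}.

\section{Preliminaries on free pro-$p$ groups}\label{prelim}

Subgroups are closed, maps and actions are continuous, and generation
is topological. We write $d(G)$ for the minimal number of generators
of $G$, and $F(X)$ for the free pro-$p$ group on a profinite space $X$.
Free and amalgamated products are taken in the category of pro-$p$
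groups. A pro-$p$ group is \emph{poly-$\BZ_p$} if it has a finite
subnormal series with all factors isomorphic to $\BZ_p$; the trivial
group is allowed. Such groups are torsion-free and poly-procyclic, and
they form a class closed under subgroups and extensions. We use the
following known facts.

\medskip
(F1) \cite[Chapters 3 and 7]{RZ} A pro-$p$ group $G$ is free if and
only if $\cd G\leq1$, if and only if $H_2(G,\BF_p)=0$. Subgroups of
free pro-$p$ groups are free, and so is the free product of two free
pro-$p$ groups. For $N$ normal in $G$ we have
$\cd G\leq\cd N+\cd G/N$, and for $U$ open in $G$ we have
$d(U)\leq[G:U]\,d(G)$.

\smallskip
(F2) \cite[Sections 3.3 and 5.6]{RZ} The functor $X\mapsto F(X)$
preserves inverse limits and injections. If a pro-$p$ group $P$ acts
on $X$, then $X$ is an inverse limit of finite quotient $P$-spaces,
and $F(X)\rtimes P$ is a pro-$p$ group. If the action is free, then
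$X\simeq P\times Y$ as a $P$-space, where $Y$ is the orbit space.

\smallskip
(F3) (Magnus, Lazard; see \cite[Section 5.9]{RZ} and \cite{Laz}.) Let
$k$ be $\BF_p$ or $\BZ_p$, and make $\prod_{i\geq0}k[[X^i]]$ a ring by
concatenation of words. Then $x\mapsto1+x$ extends to an embedding
$$\mu:F(X)\longrightarrow\Big(\prod_{i\geq0}k[[X^i]]\Big)^{\times},
\qquad \mu(w)=1+\mu_1(w)+\mu_2(w)+\cdots,$$
which is natural in $X$. This is usually stated for finite $X$, and
the general case follows by taking inverse limits. For finite $X$, the
quotients of $F(X)$ by the terms of its lower central series are
poly-$\BZ_p$, and these terms intersect trivially.

\smallskip
(F4) If $Q$ is a torsion-free $p$-adic analytic pro-$p$ group, for
instance a poly-$\BZ_p$ group, then $\Lambda=\BF_p[[Q]]$ is Noetherian
\cite{Laz} and has no zero divisors \cite[Theorem C]{AB}. Hence
$\Lambda$ has a skew field of fractions $D$, and
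$\rk M=\dim_D(D\otimes_\Lambda M)$ is additive on exact sequences of
finitely generated modules. It vanishes exactly on the torsion modules.

\begin{lemma}\label{universal}
Let $A$ be a subgroup of a pro-$p$ group $P$ and let $Y$ be a
profinite space. Let $P$ act on $P/A$ and on $P\times Y$ by left
multiplication, and trivially on a point $x_0$. Then
\begin{enumerate}
\item[(a)] $F(P/A)\rtimes P\simeq P\amalg_A(A\times\langle t\rangle)$,
where $t\in P/A$ is the trivial coset;
\item[(b)] $F(P\times Y)\rtimes P\simeq P\amalg F(Y)$;
\item[(c)] $F(\{x_0\}\sqcup(P\times Y))\rtimes P\simeq
(P\times\langle x_0\rangle)\amalg F(Y)$.
\end{enumerate}
Here $\langle t\rangle\simeq\langle x_0\rangle\simeq\BZ_p$, and $Y$ is
identified with $\{1\}\times Y$.
\end{lemma}
\begin{proof}
A homomorphism from $F(X)\rtimes P$ to a pro-$p$ group $T$ amounts to
a homomorphism $\varphi:P\to T$ and a map $f:X\to T$ such that
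$f(gx)=\varphi(g)f(x)\varphi(g)^{-1}$ for all $g\in P$, $x\in X$. In
(a), giving $f$ means giving an element $f(t)$ that centralizes
$\varphi(A)$. In (b) it means giving a map $Y\to T$. In (c) it means
giving a map $Y\to T$ and an element that centralizes $\varphi(P)$.
These are the universal properties of the right-hand sides.
\end{proof}

\section{Extensions of centralizers as semidirect products}\label{defin}

Following \cite{KZ}, let $\mathcal{G}_0$ consist of the free pro-$p$
groups of finite rank. Let $\mathcal{G}_n$ consist of the groups
$G_{n-1}\amalg_C(C\times\BZ_p^s)$, where $G_{n-1}\in\mathcal{G}_{n-1}$,
$s\geq0$, and $C$ is a procyclic subgroup of $G_{n-1}$ equal to its own
centralizer. Then $\mathcal{L}$ is the class of finitely generated
subgroups of the groups in $\bigcup_n\mathcal{G}_n$.

It is convenient to adjoin one generator at a time. For a maximal
abelian subgroup $A$ of a pro-$p$ group $P$, put
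$$P[A]=F(P/A)\rtimes P.$$

{\bf Definition.} {\it A tower is a group obtained from a free pro-$p$
group of finite rank by finitely many steps $P\mapsto P[A]$. Induction
on towers means induction on the number of steps.}

\begin{lemma}\label{tower}
Every group in $\mathcal{G}_n$ is a tower.
\end{lemma}
\begin{proof}
We first check that $A\times\langle t\rangle$ is maximal abelian in
$P[A]$. Suppose that $fg$ centralizes it, with $f\in F(P/A)$ and
$g\in P$. Projecting to $P$ gives $g\in A$, so $f$ commutes with $t$.
The group $\langle f,t\rangle$ is free and abelian, hence procyclic. It
is generated by $t$, because $t$ lies outside the Frattini subgroup of
$F(P/A)$. Thus $fg\in A\times\langle t\rangle$.

We may therefore start with $P_0=G_{n-1}$, $A_0=C$ and define
$P_{j+1}=P_j[A_j]$, $A_{j+1}=A_j\times\BZ_p$. By Lemma
\ref{universal}(a), $P_{j+1}=P_j\amalg_{A_j}A_{j+1}$. Hence
$P_s=G_{n-1}\amalg_C(C\times\BZ_p^s)$, and induction on $n$ finishes
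the proof.
\end{proof}

\section{Free-by-(poly-$\BZ_p$) groups}\label{freeby}

\begin{theorem}\label{poly}
Let $P$ be a tower. Then
\begin{enumerate}
\item[(a)] $P$ is residually poly-$\BZ_p$;
\item[(b)] $P$ has a free normal subgroup $N$ with $P/N$ poly-$\BZ_p$;
\item[(c)] given a maximal abelian subgroup $A$ of $P$, one can choose
$N$ in {\rm(b)} so that $F(P/A)\rtimes N$ is free.
\end{enumerate}
\end{theorem}
\begin{proof}
Free groups of finite rank satisfy (a) and (b) by (F3). We assume (a)
and (b) for $P$, and prove (c) for $P$ and (a), (b) for $P[A]$. Put
$X=P/A$, and let $\mathcal{M}$ be the family of normal subgroups $M$ of
$P$ with $P/M$ poly-$\BZ_p$. It is closed under finite intersections,
and $\bigcap\mathcal{M}=1$.

Take $N$ as in (b). The group $N\cap A$ is free and abelian, so it has
the form $\langle a\rangle$. If $a\neq1$, choose $M\in\mathcal{M}$ with
$a\notin M$. As $P/M$ is torsion-free, $M\cap\langle a\rangle=1$, and
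we replace $N$ by $N\cap M$. So we may assume $N\cap A=1$. Being
normal, $N$ then acts freely on $X$. By (F2) and Lemma
\ref{universal}(b), $F(X)\rtimes N\simeq N\amalg F(Y)$ for some $Y$,
and this group is free. This proves (c). It also proves (b) for
$P[A]$, since $P[A]/(F(X)\rtimes N)\simeq P/N$.

For (a) it suffices to consider an element $1\neq w\in F(X)$. By (F2)
it survives in $F(X_1)$ for some finite quotient $P$-space $X_1$. By
(F3) it survives in a poly-$\BZ_p$ quotient $S$ of $F(X_1)$ by a term
of the lower central series. By compactness, some $M\in\mathcal{M}$
lies in the open kernel of the action of $P$ on $X_1$. Then $w$
survives in the poly-$\BZ_p$ quotient $S\rtimes(P/M)$ of $P[A]$.
\end{proof}

Let $\mathcal{F}$ be the class of finitely generated pro-$p$ groups
having a free normal subgroup with poly-$\BZ_p$ quotient. This class is
closed under finitely generated subgroups. By Theorem \ref{poly} it
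contains every finitely generated subgroup of a tower, so
$\mathcal{L}\subseteq\mathcal{F}$.

\section{Euler characteristic}\label{euler}

For a pro-$p$ group $G$ of type $FP_\infty$ and finite cohomological
dimension, $\chi(G)=\sum_i(-1)^i\dim H_i(G,\BF_p)$. This is the
alternating sum of the ranks in any finite free resolution of $\BZ_p$.
Restricting such a resolution shows that $\chi(U)=[G:U]\chi(G)$ for $U$
open in $G$.

\begin{prop}\label{homology}
Let $G\in\mathcal{F}$, with $N$ a free normal subgroup and $Q=G/N$
poly-$\BZ_p$. Regard $V=N/N^p[N,N]$ as a module over
$\Lambda=\BF_p[[Q]]$ by conjugation. Then
\begin{enumerate}
\item[(a)] $\cd G<\infty$, $G$ has type $FP_\infty$, and $V$ is finitely
generated;
\item[(b)] $\chi(G)=\rk\BF_p-\rk V$; in particular $\chi(G)=-\rk V$ if
$Q\neq1$;
\item[(c)] $\chi(G)\geq1-d(G)$, with equality only if $G$ is free.
\end{enumerate}
\end{prop}
\begin{proof}
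By (F1), $m=\cd G$ is finite. Let
$0\to R_m\to\dots\to R_0\to\BZ_p\to0$ be a minimal resolution by free
profinite modules over the local ring $\BZ_p[[G]]$. Minimality means
that the differentials vanish after applying
$\BF_p\widehat\otimes_{\BZ_p[[G]]}-$, so that
$\BF_p\widehat\otimes_{\BZ_p[[G]]}R_i=H_i(G,\BF_p)$. Thus $R_i$ has
finite rank $b_i$ exactly when $H_i(G,\BF_p)$ has finite dimension
$b_i$. In particular $b_0=1$ and $b_1=d(G)$.

The free $\Lambda$-modules $C_i=\BF_p\widehat\otimes_{\BZ_p[[N]]}R_i$
form a complex $(C,\partial)$ that computes $H_*(N,\BF_p)$. Its
homology is $\BF_p$ in degree $0$, $V$ in degree $1$, and zero in
higher degrees. By minimality, the surjection $C_i\to H_i(G,\BF_p)$
kills $\partial C_{i+1}$. Hence for $i\geq2$
\begin{equation}\label{quotient}
H_i(G,\BF_p)\ \text{ is a quotient of }\
C_i/\partial C_{i+1}\simeq\partial C_i\subseteq C_{i-1}.
\end{equation}
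If $C_{i-1}$ is finitely generated, then so is $\partial C_i$, because
$\Lambda$ is Noetherian. Its quotient $H_i(G,\BF_p)$ has trivial action
and is therefore finite. By induction all $R_i$ and $C_i$ have finite
rank, which gives (a).

Additivity of rank gives $\chi(G)=\sum(-1)^i\rk C_i=\rk\BF_p-\rk V$. If
$1\neq q\in Q$, then $q-1$ annihilates $\BF_p$, so $\rk\BF_p=0$. This
is (b).

The exact sequence $\dots\to C_3\to C_2\to\partial C_2\to0$ gives
$$\chi(G)=1-d(G)+\rk\partial C_2\geq1-d(G).$$
If equality holds, then $\partial C_2$ is a torsion submodule of a free
module over a domain, so it is zero. By (\ref{quotient}),
$H_2(G,\BF_p)=0$, and $G$ is free.
\end{proof}

A non-trivial abelian group in $\mathcal{F}$ is torsion-free, so it is
isomorphic to some $\BZ_p^r$. Its Euler characteristic is $0$, by (b)
with $N=1$.

\begin{cor}\label{monotone}
Let $\alpha:G\to H$ be an epimorphism of finitely generated pro-$p$
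groups, and let $\beta$ be a homomorphism from $H$ to a poly-$\BZ_p$
group. If $\ker\beta$ and $\ker\beta\alpha$ are free, then
$\chi(G)\leq\chi(H)$.
\end{cor}
\begin{proof}
Apply Proposition \ref{homology}(b) to both groups with $Q=\beta(H)$.
Since $\alpha$ maps $\ker\beta\alpha$ onto $\ker\beta$, the module $V$
for $H$ is a quotient of the module $V$ for $G$.
\end{proof}

\section{Normal subgroups, $2$-generated groups and centralizers}
\label{normal}

\begin{prop}\label{consequences}
Let $G\in\mathcal{F}$ and suppose that $\chi(G)<0$. Then
\begin{enumerate}
\item[(a)] every non-trivial finitely generated normal subgroup $K$ of
$G$ is open;
\item[(b)] $G$ has trivial center;
\item[(c)] if $d(G)\leq2$, then $G$ is free of rank $2$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $U$ be an open normal subgroup of $G$. Put $r=[K:K\cap U]$ and
$s=[G:UK]$, so that $[G:U]=rs$. Proposition \ref{homology}(c), applied
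to $U$, gives $d(U)\geq1-rs\,\chi(G)>rs$. On the other hand
$$d(U)\leq d(K\cap U)+d(UK/K)\leq r\,d(K)+s\,d(G).$$
Therefore $1<d(K)/s+d(G)/r$. The group $K$ is infinite, since $G$ is
torsion-free. If $G/K$ were infinite too, a small enough $U$ would make
both $r$ and $s$ as large as we please, a contradiction.

(b) By (a), a non-trivial central element would generate an open
subgroup $\BZ_p$. This would force $\chi(G)=0$.

(c) We have $-1\geq\chi(G)\geq1-d(G)\geq-1$. So $d(G)=2$ and equality
holds in Proposition \ref{homology}(c).
\end{proof}

\begin{cor}\label{malnormal}
Let $P$ be a tower whose finitely generated non-abelian subgroups all
have negative Euler characteristic, and let $A$ be a maximal abelian
subgroup of $P$. Then every non-trivial element of $P$ fixes at most
one point of $P/A$.
\end{cor}
\begin{proof}
After conjugating, it suffices to show that if $1\neq a\in A$ and
$g^{-1}ag\in A$, then $g\in A$. If $\langle a,g\rangle$ were
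non-abelian, it would be free on $a$ and $g$ by Proposition
\ref{consequences}(c). This is impossible, as $a$ commutes with
$g^{-1}ag$. So $g$ commutes with $a$. For each $b\in A$ the group
$\langle a,b,g\rangle$ now has non-trivial center, and is abelian by
Proposition \ref{consequences}(b). Thus $g$ centralizes $A$, and
$g\in A$.
\end{proof}

\section{Non-abelian subgroups}\label{negative}

\begin{lemma}\label{magnus}
Let $B\simeq\BZ_p^r$ act freely on a profinite space $Z$, and let $H$
be a finitely generated non-abelian subgroup of $F(Z)\rtimes B$. Then
$\chi(H)<0$.
\end{lemma}
\begin{proof}
Put $N=H\cap F(Z)$ and $Q=H/N\leq B$, and use the notation of
Proposition \ref{homology}. If $Q=1$, then $H$ is free and
$\chi(H)=1-d(H)<0$. Otherwise $\chi(H)=-\rk V$, and we must show that
$V$ is not a torsion module.

Since $H$ is non-abelian, $N\neq1$. Take the embedding $\mu$ of (F3)
over $\BF_p$, and let $i\geq1$ be least such that $\mu_i$ does not
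vanish on $N$. By this choice, $\mu_i:N\to\BF_p[[Z^i]]$ is a
homomorphism to the additive group. Conjugation by $\mu(f)$, for
$f\in F(Z)$, does not change the lowest term of a series. Hence for
$h=fb\in H$, with $f\in F(Z)$ and $b\in B$, we have
$$\mu_i(hnh^{-1})=b\cdot\mu_i(n)\qquad(n\in N),$$
where $B$ acts diagonally on $Z^i$. So $\mu_i$ induces a non-zero
$\Lambda$-homomorphism $V\to\BF_p[[Z^i]]$. As $Q$ acts freely on $Z^i$,
(F2) shows that $\BF_p[[Z^i]]$ is an inverse limit of free
$\Lambda$-modules of finite rank. It is therefore torsion-free, and $V$
is not torsion.
\end{proof}

\begin{theorem}\label{main}
Every finitely generated non-abelian subgroup $G$ of a tower has
$\chi(G)<0$.
\end{theorem}
\begin{proof}
For a free tower, $\chi(G)=1-d(G)<0$. Assume the theorem for a tower
$P$, and let $G\leq P[A]=F(X)\rtimes P$, where $X=P/A$. Let $E$ be the
image of $G$ in $P$.

\medskip
{\bf Case 1.} Suppose that $E$ is non-abelian. Choose $N$ as in Theorem
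\ref{poly}(c). The kernels of $E\to P/N$ and $G\to P/N$ lie in the free
groups $N$ and $F(X)\rtimes N$ respectively. By Corollary
\ref{monotone} and induction, $\chi(G)\leq\chi(E)<0$.

\medskip
{\bf Case 2.} Suppose that $E$ is abelian. We work in $F(X)\rtimes E$,
which contains $G$. If some $1\neq e\in E$ fixes a point $x_0\in X$,
then $x_0$ is its only fixed point by Corollary \ref{malnormal}. As $E$
commutes with $e$, all of $E$ fixes $x_0$. By the same corollary, $E$
acts freely on $X\setminus\{x_0\}$. If there is no such $e$, then $E$
acts freely on $X$, and we enlarge $X$ by an isolated fixed point
$x_0$. In both situations $E$ fixes $x_0$ and acts freely on its
complement.

Choose $1\neq w\in[G,G]\leq F(X)$, and a finite quotient $E$-space
$X_1$ of $X$ such that $w$ survives in $F(X_1)$. The fibre of
$X\to X_1$ containing $x_0$ is clopen and $E$-invariant. Collapse it to
a point, still called $x_0$. By (F2) the resulting $E$-space is
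$X'=\{x_0\}\sqcup(E\times Y)$ for some profinite space $Y$. The map
$X\to X_1$ factors through $X'$, so the image $H$ of $G$ in
$F(X')\rtimes E$ is non-abelian.

Put $B=E\times\langle x_0\rangle$, a free abelian pro-$p$ group of
finite rank. Parts (c) and (b) of Lemma \ref{universal} give
$$F(X')\rtimes E\ \simeq\ B\amalg F(Y)\ \simeq\ F(B\times Y)\rtimes B.$$
Hence $\chi(H)<0$ by Lemma \ref{magnus}. The projection $H\to B$ has
free kernel. So does the composite $G\to H\to B$: following it by
$B\to E$ gives the original projection $G\to E$, whose kernel lies in
$F(X)$. By Corollary \ref{monotone}, $\chi(G)\leq\chi(H)<0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $1\neq G\in\mathcal{L}$. By Lemma \ref{tower} and Theorem
\ref{poly}, $G\in\mathcal{F}$, which gives (1). Proposition
\ref{homology}(a) gives (2) and the first half of (3). If $G$ is
abelian, then $G\simeq\BZ_p^r$ and $\chi(G)=0$, and nothing more is
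required. If $G$ is non-abelian, then $\chi(G)<0$ by Theorem
\ref{main}. This completes (3), and (4) and (5) follow from parts (a)
and (c) of Proposition \ref{consequences}.
\end{proof}

\section{Residual nilpotence}\label{nilpotent}

The same description of $P[A]$ gives a stronger form of Theorem
\ref{poly}. Call a module for a pro-$p$ group \emph{unipotent} if it is
$\BZ_p$-free of finite rank and has a finite chain of submodules with
trivial action on the factors. The image of the group in the
automorphism group of such a module is torsion-free nilpotent. Duals,
tensor products, symmetric powers and extensions of unipotent modules
are unipotent.

\begin{lemma}\label{unipotent}
Let $W$ be a unipotent $P$-module, regarded as a profinite $P$-space.
Then every $1\neq w\in F(W)$ acts non-trivially on some unipotent
module for $F(W)\rtimes P$.
\end{lemma}
\begin{proof}
The completed group algebra $\BZ_p[[W]]$ of the additive group $W$ is a
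power series ring. If $J$ is its augmentation ideal, then
$J^i/J^{i+1}$ is the $i$th symmetric power of $W$. So the $P$-modules
$D_j=\BZ_p[[W]]/J^j$ are unipotent, and
$\BZ_p[[W^i]]=\varprojlim_jD_j^{\otimes i}$. By (F3) over $\BZ_p$, there
are $j$ and $l$ such that the image of $\mu(w)$ in the truncated tensor
algebra $T=\bigoplus_{i\leq l}D_j^{\otimes i}$ is not $1$.

Let $F(W)$ act on $T$ by left multiplication through $\mu$, and let $P$
act diagonally. This defines an action of $F(W)\rtimes P$ in which $w$
moves $1$. On the factors of the filtration by degree, $F(W)$ acts
trivially and $P$ acts unipotently. Hence $T$ is unipotent.
\end{proof}

\begin{theorem}\label{rtfn}
Every pro-$p$ group in $\mathcal{L}$ is residually torsion-free
nilpotent and free-by-(torsion-free nilpotent).
\end{theorem}
\begin{proof}
We show by induction that every non-trivial element of a tower acts
non-trivially on some unipotent module. A free group of finite rank
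embeds in $F(W)$ for $W=\BZ_p$, so it is covered by Lemma
\ref{unipotent} with $P=1$.

Consider $P[A]$, where we may assume $P\neq1$. It suffices to treat
$1\neq w\in F(P/A)$. Fix $1\neq a\in A$. By Theorem \ref{main} and
Corollary \ref{malnormal}, the centralizer of $a$ in $P$ is $A$. So
$gA\mapsto gag^{-1}$ identifies $P/A$ with the conjugacy class of $a$.
By induction, $P$ is the inverse limit of its images under unipotent
representations $\rho:P\to GL(M)$. Hence $P/A$ is the inverse limit of
the conjugacy classes $X_\rho$ of $\rho(a)$ in $\rho(P)$, and $w$
survives in some $F(X_\rho)$. Now $X_\rho$ is a $P$-subspace of the
unipotent module $W=\mathrm{End}(M)$, on which $P$ acts by conjugation.
So $w$ survives under $P[A]\to F(W)\rtimes P$, and Lemma
\ref{unipotent} applies.

Thus towers are residually torsion-free nilpotent. The proof of parts
(b) and (c) of Theorem \ref{poly} now goes through unchanged with
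``torsion-free nilpotent'' in place of ``poly-$\BZ_p$''. Both
properties pass to subgroups.
\end{proof}

\section{Open questions}

Of the questions in \cite[Section 9]{KZ}, the third was answered in
\cite{SZ}, and Theorem \ref{main} gives another proof. Theorem
\ref{rtfn} answers the sixth; we know of no earlier solution. Our
method does not decide the fifth, which is still listed as open in
\cite{SoZ}: is every group in $\mathcal{L}$ residually free pro-$p$?

\end{document}
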